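\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Erw{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\eul{\mathrm e}
\newcommand\eps{\varepsilon}
\newcommand\tO{\widetilde O}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cD{\mathcal D}
\newcommand\cL{\mathcal L}
\newcommand\ind[1]{\mathbf 1\{#1\}}
\newcommand\mcount{m_{\mathrm{count}}}
\newcommand\RELAY{{\tt RELAY}}
\newcommand\whp{w.h.p.}
\newcommand\wop{w.o.p.}

\begin{document}

\title{Efficient group testing with vanishing redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A population of size $n$ contains $k\sim n^\theta$ infected individuals, which are to be found by tests that report whether a group contains one of them.
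Since a test yields one bit, about $\log_2\binom nk$ tests are necessary.
How close to this bound can we get if all tests run in parallel and the results must be evaluated efficiently?
The best known algorithm [Coja-Oghlan et al.\ 2021] attains the leading term.
We construct a design with $\log_2\binom nk+o(k)$ tests from which an almost linear time algorithm infers every individual's status with high probability.
The result holds for all $\theta<\log 2/(1+\log 2)$, and this range cannot be extended beyond its endpoint.
Two stages of tests achieve the same bound for every $\theta<1$.
Thus efficient inference costs only a vanishing fraction of a test per infected individual.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
In Dorfman's group testing problem~\cite{Dorfman} we look for $k$ infected individuals in a population of size $n$.
We may test any group, and the result is positive iff the group has an infected member.
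A test design is {\em non-adaptive} if all groups are chosen before any result is known.
As usual we assume that $k\sim n^\theta$ for a fixed $0<\theta<1$ and that the infected set is uniformly random.
No procedure with $m$ tests, adaptive or not, succeeds with probability greater than $2^m/\binom nk$~\cite{BJA}.
The benchmark is therefore the {\em counting bound}
\[
\mcount=\log_2\binom nk=k\log_2(n/k)+k\log_2\eul+o(k).
\]
We call $(m-\mcount)/k$, the number of tests wasted per infected individual, the {\em redundancy} of a design.

Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick~\cite{CGHL} proved that a simple random design with $(1+o(1))\mcount$ tests determines the infected set whenever
\[
\theta<\theta^*=\frac{\log2}{1+\log2}\approx0.409 .
\]
Their inference algorithm takes exponential time, and they showed that the standard greedy algorithms need a constant factor more tests.
The same authors later removed this factor by means of a spatially coupled design and a polynomial time algorithm called {\tt SPIV}~\cite{SPIV}.
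They also proved that for $\theta>\theta^*$ every non-adaptive design needs $(1+\Omega(1))\mcount$ tests.

These results settle the leading order, but the redundancy that they guarantee is only $o(\log n)$.
So does efficient inference come at a price after all?
There is reason to suspect so.
Algorithms such as {\tt SPIV} diagnose each individual from its own $\Theta(\log n)$ tests.
The evidence in these tests fluctuates by order $\sqrt{\log n}$, which suggests that every individual needs a safety margin of that order.
Diagnosing many individuals jointly would average out the fluctuations, but doing so by exhaustive search takes superpolynomial time.
We show that the redundancy can nevertheless be driven to zero.

The main results come next, followed by a discussion of related work.
Section~\ref{sec:start} introduces the tools and the plan, Section~\ref{sec:design} the design and Section~\ref{sec:alg} the algorithm.
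The analysis occupies Sections~\ref{sec:sweep} and~\ref{sec:clean}, and two calculations are deferred to the appendix.

\subsection{Non-adaptive testing at the counting bound}
Let $V_1$ be the set of infected individuals.
Their number $k$ is assumed to be known.

\begin{theorem}\label{thm:main}
Suppose that $0<\theta<\theta^*$ and $k\sim n^\theta$.
There are a randomised non-adaptive test design with
\begin{equation}\label{eq:m}
m\leq\log_2\binom nk+\frac{5k}{\log^{1/40}n}
\end{equation}
tests and an algorithm with running time $n^{1+o(1)}$ that, given the design and the test results, outputs $V_1$ with high probability.
\end{theorem}

Hence for $\theta<\theta^*$ unlimited adaptivity and unlimited computing power together could save no more than $o(k)$ tests.
By the lower bound from~\cite{SPIV} the statement is false for every $\theta>\theta^*$.

\subsection{Denser infections}
For larger $\theta$ the same design and algorithm miss only a polynomially small fraction of the infected individuals.

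\begin{theorem}\label{thm:all}
Suppose that $0<\theta<1$ and $k\sim n^\theta$.
There are a randomised non-adaptive design that satisfies~\eqref{eq:m} and an algorithm with running time $n^{1+o(1)}$ whose output $\hat V$ with high probability satisfies
\[
\hat V\subseteq V_1\qquad\text{and}\qquad|V_1\setminus\hat V|\leq k\,(k/n)^{\log2}\,n^{o(1)}.
\]
\end{theorem}

\begin{corollary}\label{cor:two}
For every $0<\theta<1$ there is a two-stage procedure with at most $\log_2\binom nk+6k/\log^{1/40}n$ tests and running time $n^{1+o(1)}$ that outputs $V_1$ with high probability.
\end{corollary}

\subsection{Discussion and related work}
We refer to~\cite{AJS} for a survey.
The linear term in the number of tests has mostly been studied for adaptive procedures with an unbounded number of stages.
Hwang's algorithm~\cite{Hwang} has redundancy at most $1$, and Allemann~\cite{Allemann} lowered the bound to about $0.187$ for large $n/k$.
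Both algorithms have the advantage that they never err.
For independent infections of small prevalence the best nested procedure wastes about $0.03$ tests per infected individual on average~\cite{ZP}.
We are not aware of an earlier efficient non-adaptive scheme with bounded redundancy.

Exhaustive search attains the leading term on the Bernoulli design for $\theta\leq1/3$~\cite{SC}.
On the design of~\cite{JAS} it does so for $\theta\leq\theta^*$~\cite{CGHL}.
For these unstructured designs there is evidence of a constant-factor computational gap~\cite{CGHWZ}.
Spatial coupling, which originates in coding theory~\cite{FZ,KRU}, circumvents this gap, also in the presence of noise~\cite{noisy}.

Our construction borrows from several sources.
The coupled tests, their likelihood weights and the final clean-up are adapted from {\tt SPIV}.
Giving individuals different degrees so that they can be decoded one after another is the analogue of the power allocation that Joseph and Barron~\cite{JB} use for sparse superposition codes.
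The search inside a block is a form of sequential decoding with Fano's metric~\cite{Fano}.
Its analysis treats small and large overlaps separately, as do~\cite{CGHL,SC}.
The new element is that the decoding order reacts to the fluctuations of the evidence, on two scales.
Lucky individuals and lucky blocks are decoded early, and the information that they do not need passes to the unlucky ones.

The results have limits.
They are asymptotic, and the design is not meant for practical values of $n$.
The exponent $1/40$ is not optimised, but our method does not give a polynomially small redundancy.
Whether $\mcount+k^{1-\Omega(1)}$ tests admit an efficient algorithm remains open.
We also make no claim about the lower-order terms of exact non-adaptive recovery for $\theta\geq\theta^*$.

\subsection{Notation}
Logarithms are natural unless a base is indicated, and
\[
L=\log n,\qquad\lambda=\log(n/k)=\Theta(L).
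\]
Asymptotic notation refers to $n\to\infty$, its constants may depend on $\theta$, and $\tO(\,\cdot\,)$ hides powers of $\log L$.
An event occurs {\em with high probability} (\whp) if its probability is $1-o(1)$.
It occurs {\em with overwhelming probability} (\wop) if its probability is $1-L^{-\omega(1)}$.
We take union bounds over $L^{O(1)}$ such events without comment.
The design treats all individuals alike, so we regard $V_1$ as fixed.
Individuals choose tests with replacement, and each choice is called an {\em edge}.
Running times count arithmetic operations.

\section{Getting started}\label{sec:start}

Because $\log\binom nk=k(\lambda+1)+O(k^2/n+L)$, we can afford $\lambda+1+o(1)$ nats per infected individual.
We use two ways of measuring the evidence in a set of tests, each of which yields one nat per edge on average.

\subsection{The value of a test}
For $0\leq\tau<1$ let
\[
w(\tau)=-\log(1-2^{\tau-1}),\qquad g(\tau)=2^{-\tau}w(\tau),\qquad G(\tau)=\int_0^\tau g(v)\,\mathrm dv .
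\]
Let $A$ be a set of individuals that we believe to be infected.
The {\em $(A,\tau)$-value} of a test is $-\infty$ if the test is negative, $0$ if it is positive and contains a member of $A$, and $w(\tau)$ otherwise.

We apply this to sets of tests of which half are positive, with $A$ accounting for a $\tau$-fraction of the edges that come from infected individuals.
The value is then a log-likelihood ratio.
Indeed, suppose that the fraction of positive tests is $1/2+O(\beta)$ and the fraction of tests of value $0$ is $1-2^{-\tau}+O(\beta)$.
Since $\eul^{w(\tau)}=2^{-\tau}/(2^{-\tau}-1/2)$, the value of a uniformly random test satisfies
\begin{equation}\label{eq:norm}
\Erw\big[\eul^{\mathrm{value}}\big]=1+O\big(\beta/(1-\tau)\big).
\end{equation}
By contrast, an edge of an infected individual outside $A$ has mean value about $g(\tau)$.

\begin{lemma}\label{lem:g}
The function $g$ increases from $\log2$ to $\infty$, and
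\[
G(1)=1,\qquad g(\tau)=\tfrac12\log\tfrac1{1-\tau}+O(1),\qquad g'(\tau)=\Theta\big(\tfrac1{1-\tau}\big).
\]
Its inverse $F$ has a derivative $f$ with $|f'|=O(f)$. Both $f(y)$ and $1-F(y)$ are $\Theta(\eul^{-2y})$ on $[\log2,\infty)$.
\end{lemma}

We set $F(y)=0$ for $y<\log2$.
Then $F$ is the distribution function of $g(U)$ for $U$ uniform on $[0,1]$.

\subsection{Pools}
A {\em $(D,\mu)$-pool} on a set of individuals consists of $M=\lceil D\mu/\log2\rceil$ tests, of which each of these individuals chooses $D$ independently and uniformly.
Let $S$ be the set of its infected members and $P$ the number of its positive tests.
For a set $T$ of members let $c(T)$ be the number of tests that meet $T$.
Define $\Lambda(T)=-\infty$ if $T$ meets a negative test, and otherwise
\[
\Lambda(T)=\sum_{0\leq i<c(T)}\log\frac{M-i}{P-i}.
\]

\begin{lemma}\label{lem:mart}
We have $\Lambda(T)\leq\Lambda(S)$ for all $T$.
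If $T\subseteq S$ and $T'$ is a set of healthy members, then given the edges of $S$ we have $\Erw[\exp(\Lambda(T\cup T')-\Lambda(T))]\leq1$.
\end{lemma}
\begin{proof}
The summands are non-negative and $c(S)=P$, which gives the first claim.
For the second add the edges of $T'$ one by one.
If $c<P$ tests are covered, all of them positive, then the next edge multiplies $\eul^\Lambda$ by a factor with mean $\frac cM+\frac{P-c}M\cdot\frac{M-c}{P-c}=1$.
If $c=P$ the mean is $P/M\leq1$.
\end{proof}

For $T\subseteq S$ write $t=|T|/|S|$ and $\|T\|=\min\{|T|,|S\setminus T|\}$.
Any reals $(a_x)_{x\in S}$ satisfy
\begin{equation}\label{eq:centre}
\Big|\sum_{x\in T}a_x-t\sum_{x\in S}a_x\Big|\leq2\|T\|\max_{x\in S}|a_x| .
\end{equation}

\begin{lemma}\label{lem:pool}
Suppose that $L^{0.4}\leq D,\mu\leq L$ and $|S|=\mu+O(\sqrt\mu\log L)$.
Then \wop\ $\Lambda(S)=D\mu+\tO(D)$ and
\[
\Lambda(T)-t\Lambda(S)=D|S|\big(G(t)-t\big)+\tO\big(\sqrt D+D/\sqrt\mu\big)\|T\|\qquad\text{for all }T\subseteq S.
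\]
\end{lemma}

Lemmas~\ref{lem:g} and~\ref{lem:pool} are proved in Appendix~\ref{app:proofs}.

\subsection{The plan}
The following sketch only serves as motivation.
Most tests are spatially coupled.
They supply all but about $\Delta\gg\sqrt L$ nats of the evidence that an infected individual needs, so that even a lucky individual does not receive too much.
The population is split into {\em blocks} with about $\kappa$ infected individuals each.
Every block has its own $(\Delta,\kappa)$-pool and is decoded jointly.
By Lemma~\ref{lem:pool} this pool wastes about $\Delta$ nats, so we need $\kappa\gg\Delta$.
Two difficulties arise.

First, exhaustive search in a block would take time about $\eul^{\kappa\Delta}=n^{\omega(1)}$.
However, if we add the infected individuals one by one, the pool gives the individual at relative position $t$ about $\Delta g(t)$ nats.
We therefore choose the degrees so that the missing evidence is distributed roughly as $\Delta g(U)$.
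If the luckiest individuals come first, gains and needs nearly cancel at every step, and a search with $n^{o(1)}$ partial solutions suffices.
The density of $g(U)$ has a jump, which the fluctuations would blur.
We repair this with a few {\em special} individuals, whose fluctuations are absorbed by small extra pools.

Second, the total evidence of a block fluctuates by about $\Delta\sqrt\kappa\gg\kappa$.
We therefore let the blocks of a {\em district} share one more pool.
The later a block is decoded, the more it receives from this pool.

\section{The test design}\label{sec:design}

Let
\begin{gather*}
\delta=L^{-0.025},\qquad\eps=L^{-0.13},\qquad\Delta=\lceil L^{0.53}\rceil,\qquad\Xi=\sqrt L\log^3L,\qquad\Gamma=\lceil\sqrt L\log^4L\rceil,\\
s=\lceil L^2\rceil,\qquad\ell=\lceil L^4\rceil,\qquad N=\lceil L^{10}\rceil,\qquad J=\lceil k/(\ell NL^{0.59})\rceil .
\end{gather*}
There are $\ell$ {\em compartments} $V[1],\ldots,V[\ell]$.
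Each consists of $J$ {\em districts}, and each district of $N$ {\em blocks}, numbered $1,\ldots,N$.
Every individual joins a uniformly random block.
The expected numbers of infected individuals in a compartment and in a block are
\[
K=k/\ell\qquad\text{and}\qquad\kappa=k/(\ell JN)\sim L^{0.59}.
\]

\subsection{Choosing the degrees}
Put $\bar y=\log L$ and $y_b=\min\{g((b-1)/N),\bar y\}$ for $b\in[N]$.
Further, let
\[
y^*=g(1-\eps),\qquad\hat g=\min\{g,y^*\},\qquad\hat G(t)=\int_0^t\hat g(v)\,\mathrm dv,\qquad Q=\Delta\big(y^*-\hat g(U)\big).
\]
The variable $Q$ takes values in $[0,v^*]$, where $v^*=\Delta(y^*-\log2)=O(\Delta\log L)$.
The basic degree is
\[
D_0=\lambda+1+3\delta-\Gamma-\Erw Q-\Delta(1+\bar y),\qquad d=\lfloor D_0\rfloor\sim\lambda .
\]

Define a random variable $X$ as follows.
Choose $\tau$ uniformly from $\{0,\frac1s,\ldots,\frac{s-1}s\}$, and let $X=w(\tau)$ with probability $2^{-\tau}$ and $X=0$ otherwise.
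Then $0\leq X\leq O(\log L)$, and Lemma~\ref{lem:g} gives $1\geq\Erw X\geq G(1-1/s)=1-\tO(L^{-2})$.
For independent copies of $X$, Hoeffding's inequality shows that $|X_1+\cdots+X_d-d|\leq\Xi$ \wop\
Let $\xi$ be the variable $X_1+\cdots+X_d-d$ conditioned on this event.
Thus $|\xi|\leq\Xi$ and $\Erw\xi=\tO(1/L)$.

\begin{lemma}\label{lem:mix}
There are $\phi=\Theta(\Xi/\Delta)$ and random variables $Q',Q''$ with values in $[0,v^*]$, independent of $\xi$, such that
\[
\mathrm{Law}(Q)=(1-\phi)\,\mathrm{Law}(Q'+\xi)+\phi\,\mathrm{Law}(Q'').
\]
\end{lemma}
\begin{proof}
The law of $Q$ has an atom of mass $\eps$ at $0$ and the density $p(v)=f(y^*-v/\Delta)/\Delta=O(1/\Delta)$ on $(0,v^*)$.
By Lemma~\ref{lem:g}, $\log p$ is $C/\Delta$-Lipschitz on this interval for a constant $C\geq1$.
Hence the function
\[
p_0(v)=\eul^{-C\Xi/\Delta}p(v)\ind{\Xi<v<v^*-\Xi}
\]
satisfies $\Erw\,p_0(v-\xi)\leq p(v)$ for all $v$.
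Its integral is $1-\phi$ with $\phi=\Theta(\Xi/\Delta)$, because $\eps=o(\Xi/\Delta)$.
Let $Q'$ have density $p_0/(1-\phi)$, and obtain the law of $Q''$ by normalising the non-negative remainder.
\end{proof}

Note that $\phi=\tO(L^{-0.03})$.
Every block has $H=\lceil\phi\kappa L^{-1/2}\log^6L\rceil=\tO(L^{0.06})$ {\em cells}, and we put $\kappa'=\phi\kappa/H\sim\sqrt L/\log^6L$.

\subsection{The tests}
All individuals make the following choices independently.
\begin{enumerate}[{\bf G1}]
\item With probability $1-\phi$ the individual $x$ is {\em regular} and draws an offset $o_x$ distributed as $\Gamma+Q'$.
Otherwise $x$ is {\em special}.
It then draws $u_x$ uniformly from $(0,1)$, takes as $o_x$ the $u_x$-quantile of $Q''$, and joins cell $\lceil u_xH\rceil$ of its block.
\item If the block of $x$ has number $b$, let $d_x=D_0+o_x+\Delta(\bar y-y_b)$.
The {\em degree} of $x$ is $\lfloor d_x\rfloor$ or $\lceil d_x\rceil$, chosen at random so as to have mean $d_x$.
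It lies between $d$ and $2L$.
Let $\bar d=\Erw d_x$.
\item There are disjoint sets $C[1],\ldots,C[\ell+s-1]$ of $M_1=\lceil K\bar d/\log2\rceil$ {\em coupled tests} each.
An individual in $V[i]$ chooses as many tests as its degree, uniformly from $C[i]\cup\cdots\cup C[i+s-1]$.
\item Every district has a $(\Delta,N\kappa)$-pool, every block a $(\Delta,\kappa)$-pool and every cell a $(\Gamma,\kappa')$-pool on its members.
\end{enumerate}

\begin{proposition}\label{prop:count}
For large $n$ the number of tests satisfies~\eqref{eq:m}.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:mix} gives $\Erw o_x=(1-\phi)\Gamma+\Erw Q+o(\delta)$, and Lemma~\ref{lem:g} gives $\frac1N\sum_by_b=1+O(L^{-2})$.
Therefore
\[
\bar d=\lambda+1+3\delta-2\Delta-\phi\Gamma+o(\delta).
\]
Since $\bar ds/\ell=O(1/L)$, there are $k(\bar d+o(\delta))/\log2$ coupled tests.
The pools contain $k(2\Delta+\phi\Gamma)/\log2+O(k/\kappa')$ tests.
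The total is $k(\lambda+1+3\delta+o(\delta))/\log2\leq\mcount+5\delta k$.
\end{proof}

\section{The \RELAY\ algorithm}\label{sec:alg}

\subsection{The sweep}
To make all compartments look alike, the algorithm invents {\em dummy} compartments $V[i]$ for $2-s\leq i\leq0$ and $\ell<i<\ell+s$.
Each consists of $\lceil K\rceil$ infected individuals.
They draw degrees and coupled tests as real individuals do, and edges to non-existent sets $C[j]$ are discarded.
During the sweep a test that contains a dummy counts as positive.

The compartments $V[1],\ldots,V[\ell]$ are processed in this order.
On reaching $V[i]$, let $\hat A$ consist of the dummies with indices at most $0$ and of the individuals declared infected so far.
For $0\leq h<s$ the set $C[i+s-1-h]$ is attached to exactly $h$ compartments that precede $V[i]$.
An edge from $x\in V[i]$ into this set receives the $(\hat A,h/s)$-value of its test.
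We let
\[
\psi_x=-\lambda+\text{the sum of the values of the coupled edges of }x .
\]
For a subset $T$ of a block $b$ define
\[
\Psi(T)=\sum_{x\in T}\psi_x+\Lambda_b(T)+\sum_c\Lambda_c(T\cap c),\qquad y(T)=\frac{(1+2\delta)\kappa-\Psi(T)}{\Delta|T|},
\]
where $\Lambda_b$ and $\Lambda_c$ refer to the pools of the block and of its cells $c$.
We call $y(T)$ the {\em demand} of $T$.

The districts of $V[i]$ are decoded separately.
In each district we start with $A=\emptyset$ and all blocks unsolved, and repeat the following steps.
\begin{enumerate}[{\bf D1}]
\item Let $\tau=|A|/(N\kappa)$.
Let $\chi_x$ be the sum of the $(A,\tau)$-values of the $\Delta$ edges of $x$ in the district pool, and set $\Phi(T)=\Psi(T)+\sum_{x\in T}\chi_x$.
\item Apply the search described below to every unsolved block.
If it returns a set, the block is {\em solved} and the members of that set are declared infected.
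Stop if all blocks are solved.
\item Among the returned sets that have not been added to $A$ yet, add the one of least demand, with ties broken by block number.
Stop if there is no such set or if now $|A|\geq N\kappa$.
\end{enumerate}

The search works as follows.
Let $B=L/\log L$.
Call an individual $x$ of the block {\em admissible} if $\psi_x+\chi_x\leq-\Delta/2$.
Start from $\cL_0=\{\emptyset\}$.
For $1\leq j\leq2\kappa$ let $\cL_j$ contain all sets $T\cup\{x\}$ such that $T\in\cL_{j-1}$, $x\notin T$ is admissible and $\Phi(T\cup\{x\})\geq-B$.
If a list grows beyond $\eul^{4B}$ sets, return nothing.
Otherwise take a set with the largest score $\Phi$ among all lists, and return it if this score is at least $(1+\delta)\kappa$.

\begin{proposition}\label{prop:sweep}
Let $\eta=L^{-40}$. W.h.p.\ the sweep misclassifies at most $\eta k$ individuals.
\end{proposition}

\subsection{The clean-up}
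We now discard the dummies and use only the coupled tests, with their actual results.
Let $r=\lceil L/\sqrt{\log L}\rceil$ and let $\hat V$ be the set declared infected by the sweep.
We perform the following update $\lceil2L\rceil$ times.
Replace $\hat V$ by the set of all $x$ that lie in no negative test and have at least $2r$ edges to tests without a member of $\hat V\setminus\{x\}$.
The final set $\hat V$ is the output of \RELAY.

\begin{proposition}\label{prop:clean}
W.h.p.\ the output satisfies $\hat V\subseteq V_1$ and $|V_1\setminus\hat V|\leq k(k/n)^{\log2}n^{o(1)}$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:all}]
Every block is searched at most $N$ times, and a search takes $\eul^{4B}L^{O(1)}$ operations per member of the block.
Everything else takes $nL^{O(1)}$ operations.
So the running time is $n^{1+o(1)}$, and Theorem~\ref{thm:all} follows from Propositions~\ref{prop:count} and~\ref{prop:clean}.
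If $\theta<\theta^*$, then $\theta<(1-\theta)\log2$ and the bound on $|V_1\setminus\hat V|$ is $o(1)$.
This proves Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Use Theorem~\ref{thm:all} as the first stage.
For some $\gamma=\gamma(\theta)>0$, \whp\ at most $k'=\lceil k^{1-\gamma}\rceil$ infected individuals lie outside $\hat V$.
In the second stage every individual outside $\hat V$ joins $D=\lceil2\log_2n\rceil$ random tests out of $2Dk'=o(\delta k)$.
At most half of these tests are positive.
Hence \whp\ every healthy individual lies in a negative one.
\end{proof}

\section{Analysis of the sweep}\label{sec:sweep}

In this section we prove Proposition~\ref{prop:sweep}. Dummies count as infected.
Let $\cE$ be the event that the following hold.
\begin{enumerate}[{\bf E1}]
\item Every real compartment has $(1\pm n^{-\Omega(1)})n/\ell$ members, of which $(1\pm n^{-\Omega(1)})K$ are infected.
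\item For all $j$ and $0\leq h\leq s$, the fraction of tests in $C[j]$ without an infected member from the first $h$ of the $s$ compartments attached to $C[j]$ is $2^{-h/s}\pm n^{-\Omega(1)}$.
\item No district has more than $2N\kappa$ infected members, and no coupled test receives more than $L$ edges from infected individuals.
\end{enumerate}
The Chernoff bound shows that {\bf E1} and {\bf E3} hold \whp\
It also shows that the infected individuals of each compartment have total degree $(1\pm n^{-\Omega(1)})K\bar d$.
Each of their edges hits a given test in its range with probability $1/(sM_1)$, so {\bf E2} follows from the bounded differences inequality~\cite{McDiarmid}.
Thus $\cE$ occurs \whp

Let $\cH_i$ be the event that $\cE$ occurs and the sweep makes at most $\eta K$ errors in each of $V[1],\ldots,V[i-1]$.
Consider a coupled edge of an infected individual in $V[i]$.
Its {\em ideal value} is the value that it would have if the sweep had made no errors before $V[i]$.
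The edge is {\em damaged} if its actual value is different.
For a given district let $\cD$ be the event that its infected members have at most one damaged edge in total.

\begin{proposition}\label{prop:district}
For any district of $V[i]$, the probability that $\cH_i\cap\cD$ occurs and the sweep misclassifies a member of the district is $L^{-\omega(1)}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:sweep}]
Fix a district of $V[i]$.
Condition on all random choices, except that for the coupled edges of the infected individuals of $V[i]$ we reveal only the multiset of tests that they hit.
This determines the test results, the course of the sweep before $V[i]$, and hence $\cH_i$.
The edges in question are independent and identically distributed, so they are matched to the multiset uniformly at random.

On $\cH_i$ the errors in the preceding $s$ compartments affect at most $2Ls\eta K$ tests.
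By {\bf E3} at most $2L^2s\eta K$ out of $\Omega(KL)$ edges are damaged, which is a fraction $O(\eta L^3)$.
The infected members of the district have at most $4N\kappa L\leq L^{12}$ coupled edges.
Hence $\pr[\cH_i\setminus\cD]=O(\eta^2L^{30})$.

By Proposition~\ref{prop:district}, the probability that $\cH_i$ occurs and the district contains an error is also $O(\eta^2L^{30})$.
On $\cE$ a district contains at most $4N\kappa$ errors.
Thus Markov's inequality gives $\pr[\cH_i\setminus\cH_{i+1}]=O(\eta L^{30})=O(L^{-10})$.
Summing over $i\leq\ell$ completes the proof.
\end{proof}

To prove Proposition~\ref{prop:district} we fix a district of $V[i]$.
Write $S_b$ and $S_c$ for the sets of infected members of its blocks $b$ and cells $c$.
We expose the randomness in four rounds.
\begin{enumerate}[{\bf R1}]
\item The compartments of all individuals, all choices made in $V[1],\ldots,V[i-1]$, and the blocks and the choices {\bf G1}--{\bf G3} of all infected individuals.
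\item The edges of the district's infected members in the block and cell pools.
\item Their edges in the district pool.
\item All remaining choices of the healthy members of $V[i]$, including their blocks.
\end{enumerate}
The event $\cH_i\cap\cD$ is decided in {\bf R1}.
For the rest of this section, `\wop' means that the probability that $\cH_i\cap\cD$ occurs and the statement fails is $L^{-\omega(1)}$.

\subsection{The coupled tests}
For an infected $x$ in the district let $\xi_x$ be the sum of the ideal values of its first $d$ coupled edges, minus $d$.
Set $q_x=o_x-\Gamma+\xi_x$ if $x$ is regular and $q_x=o_x$ if $x$ is special.
Define $e_x$ by $\psi_x=-\lambda+d_x+\xi_x+e_x$.
By the definition of $d_x$, for $x\in S_b$ we have
\begin{equation}\label{eq:psi}
\psi_x=a_b+q_x+e_x+\ind{x\text{ is special}}(\xi_x-\Gamma),\qquad\text{where }a_b=1+3\delta-\Erw Q-\Delta-\Delta y_b .
\end{equation}

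In the {\em ideal model} of the district the numbers $|S_b|$ are independent Poisson variables with mean $\kappa$.
The infected individuals make independent choices {\bf G1} and {\bf G2}.
The ideal values of their edges are independent copies of $X$, conditioned on $|\xi_x|\leq\Xi$ for all $x$.

Any property that holds \wop\ in the ideal model also holds \wop\ in the actual one.
To see this, condition on the compartments and on the coupled edges of the infected individuals that precede $V[i]$, in any way compatible with $\cE$.
By {\bf E1} the vector $(|S_b|)_b$ is within total variation distance $n^{-\Omega(1)}$ of the Poisson vector.
By {\bf E2} the ideal values of the $L^{O(1)}$ edges are independent, and each is within distance $n^{-\Omega(1)}$ of $X$.
Finally, the conditioning on $|\xi_x|\leq\Xi$ changes the law by $L^{-\omega(1)}$.

\begin{lemma}\label{lem:typical}
W.o.p.\ the following hold for all blocks $b$, cells $c$ and infected members $x$ of the district.
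\begin{enumerate}[(i)]
\item $|S_b|=\kappa+O(\sqrt\kappa\log L)$, $|S_c|=\kappa'+O(\sqrt{\kappa'}\log L)$ and $\sum_b|S_b|=(1+O(L^{-5}))N\kappa$.
\item $|\xi_x|\leq\Xi$ and $\sum_{x\in S_c}\xi_x=\tO(L^{3/4})$.
\item $e_x=\tO(L^{0.265})$ and $\sum_{x\in S_b}e_x=\tO(L^{0.56})$.
\item For all $j$, the $j$th largest of the numbers $q_x$, $x\in S_b$, equals $\Delta(y^*-\hat g(j/|S_b|))+\tO(L^{0.365})$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the ideal model (i) and (ii) follow from the inequalities of Chernoff and Hoeffding.
The error $e_x$ comes from rounding $d_x$, from the fluctuations of the $\tO(\Delta)$ edges after the first $d$, and from damage.
The first two sources are sums of independent terms of size $O(\log L)$ and mean $\tO(L^{-2})$.
They contribute $\tO(\sqrt\Delta)$ per individual and $\tO(\sqrt{\kappa\Delta})$ per block.
On $\cD$ the damage totals $O(\log L)$. This proves (iii).

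By Lemma~\ref{lem:mix} the $q_x$ are independent copies of $Q=\Delta(y^*-\hat g(U))$.
By the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart}, \wop\ the $j$th smallest of $|S_b|$ uniform variables is $j/|S_b|+\tO(\kappa^{-1/2})$ for all $j$.
Since $\hat g$ is $O(1/\eps)$-Lipschitz and $\Delta/(\eps\sqrt\kappa)=O(L^{0.365})$, we obtain (iv).
\end{proof}

By (i), Lemma~\ref{lem:pool} applies in round {\bf R2} to all block and cell pools of the district.

\subsection{Ordering the blocks}
The next lemma shows that the district pool can meet all demands if the blocks are taken in the right order.

\begin{lemma}\label{lem:demand}
W.o.p.\ $y(S_b)=y_b+\tO(\kappa^{-1/2})$ for all $b$, and
\begin{equation}\label{eq:cdf}
\frac1{N\kappa}\sum_b|S_b|\,\ind{y(S_b)<y}\geq F(y)\qquad\text{for all }y\leq\bar y+1 .
\end{equation}
\end{lemma}
\begin{proof}
Let
\[
Z_b=(1+2\delta-\Delta-\phi\Gamma)\kappa-\sum_{x\in S_b}\Big(1+3\delta-\Delta+q_x-\Erw Q+\ind{x\text{ is special}}(\xi_x-\Gamma)\Big).
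\]
By Lemma~\ref{lem:pool} the pools contribute $(\Delta+\phi\Gamma)\kappa+\tO(\Delta+H\Gamma)$ to $\Psi(S_b)$.
Here $\Delta+H\Gamma=\tO(L^{0.56})$, whereas $\delta\kappa\sim L^{0.565}$.
So~\eqref{eq:psi} and Lemma~\ref{lem:typical}(iii) yield
\begin{equation}\label{eq:demand}
y(S_b)=y_b+\frac{Z_b}{\Delta|S_b|}+o(\delta/\Delta).
\end{equation}

In the ideal model the pairs $(|S_b|,Z_b)$ are independent and identically distributed, and $\Erw Z_b=-(1+o(1))\delta\kappa$.
The summands in $Z_b$ are $\tO(\Delta)$.
Hence \wop\ $|S_b|\sim\kappa$ and $Z_b=\tO(\Delta\sqrt\kappa)$, which proves the first claim.
Let $(k_b,\zeta_b)=(|S_b|,Z_b/(\Delta|S_b|))$ if these two estimates hold, and $(k_b,\zeta_b)=(0,0)$ otherwise.
As $|S_b|$ and $Z_b$ have second moments $L^{O(1)}$,
\begin{equation}\label{eq:moments}
\Erw k_b=\kappa-L^{-\omega(1)},\qquad\Erw[k_b\zeta_b]=-(1+o(1))\delta\kappa/\Delta,\qquad\zeta_b^2=\tO(1/\kappa)=o(\delta/\Delta).
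\end{equation}

It suffices to prove~\eqref{eq:cdf} for $y\geq\log2$.
By Taylor's formula and Lemma~\ref{lem:g} there is a constant $C$ such that
\begin{equation}\label{eq:taylor}
F(y+v)\geq F(y)+f(y)(v-Cv^2)\qquad\text{for }|v|\leq1 .
\end{equation}
This remains true if $y+v<\log2$, because there the left side is constant while the right side increases with $v$.
Moreover, for any real $v$ at least $NF(v)$ of the numbers $y_b$ are at most $v$.
Put $y'=y-\delta/(2\Delta)$.
Then~\eqref{eq:moments}, \eqref{eq:taylor} and $f(y)=\Omega(L^{-2})$ give
\[
\Erw\Big[\frac1{N\kappa}\sum_bk_b\ind{y_b+\zeta_b\leq y'}\Big]\geq\Erw\Big[\frac{k_1}\kappa F(y'-\zeta_1)\Big]\geq F(y)+\frac{f(y)\delta}{3\Delta}\geq F(y)+L^{-3}.
\]
Since $N\geq L^{10}$, Hoeffding's inequality shows that \wop\ the average on the left is within $L^{-4}$ of its mean for all $y$ in a grid of mesh $L^{-4}$.
Now~\eqref{eq:cdf} follows from~\eqref{eq:demand}, monotonicity and $f=O(1)$.
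\end{proof}

List the blocks as $b_1,\ldots,b_N$ by increasing demand $y(S_b)$, with ties broken as in {\bf D3}.
Put $A_j=S_{b_1}\cup\cdots\cup S_{b_j}$ and $\tau_j=|A_j|/(N\kappa)$.
Call $j\geq0$ {\em relevant} if $\tau_j\leq F(\bar y+2)$.
In that case $1-\tau_j=\Omega(L^{-2})$.
Let $\chi^j_x$ and $\Phi_j$ be the scores that {\bf D1} computes from $A=A_j$.
The sets $A_j$ are determined by {\bf R1} and {\bf R2}, so they are independent of the edges in the district pool.

\begin{lemma}\label{lem:district}
W.o.p.\ the following hold for all relevant $j$ and all $b\notin\{b_1,\ldots,b_j\}$.
The $(A_j,\tau_j)$-value of a uniformly random test of the district pool satisfies $\Erw[\eul^{\mathrm{value}}]=1+O(L^{-3})$.
Furthermore, $\chi^j_x=\Delta g(\tau_j)+\tO(L^{0.265})$ for all $x\in S_b$, and
\begin{equation}\label{eq:total}
\Phi_j(S_b)=(1+2\delta)\kappa+\Delta|S_b|\big(g(\tau_j)-y(S_b)\big)+o(\delta\kappa).
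\end{equation}
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:typical}(i) and the bounded differences inequality.
W.o.p.\ a fraction $1/2+O(L^{-5})$ of the tests is positive and a fraction $1-2^{-\tau_j}+O(L^{-5})$ meets $A_j$.
So~\eqref{eq:norm} gives the first claim.
Given the edges of $A_j$, the edges of $S_b$ have independent values in $\{0,w(\tau_j)\}$ with mean $g(\tau_j)+\tO(L^{-5})$, and $w(\tau_j)=O(\log L)$.
Hoeffding's inequality yields the estimate for $\chi_x^j$ as well as $\sum_{x\in S_b}\chi^j_x=\Delta|S_b|g(\tau_j)+\tO(L^{0.56})$.
By the definition of the demand this implies~\eqref{eq:total}.
\end{proof}

\subsection{Searching a block}
Fix an outcome of {\bf R1}--{\bf R3} for which $\cH_i\cap\cD$ and the conclusions of Lemmas~\ref{lem:pool} and~\ref{lem:typical}--\ref{lem:district} hold.
Fix a relevant $j$ and a block $b\notin\{b_1,\ldots,b_j\}$.
Write $S=S_b$, $\Phi=\Phi_j$ and $\chi_x=\chi_x^j$.
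We show that the score has a dip between $\emptyset$ and $S$.
The dip is deep enough to single out $S$, yet shallow enough for the search to cross it.

\begin{lemma}\label{lem:landscape}
\begin{enumerate}[(i)]
\item Every $T\subseteq S$ satisfies $\Phi(T)\leq t\Phi(S)-L^{0.39}\|T\|$.
\item $S$ can be ordered so that every initial segment $T$ satisfies $\Phi(T)\geq t\Phi(S)-B$.
\item Every $x\in S$ satisfies $-O(\Delta\log L)\leq\psi_x+\chi_x\leq\Phi(S)/|S|-0.6\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with the cells.
For $T\subseteq S_c$ let $R_c(T)=\Lambda_c(T)+\sum_{x\in T}(\xi_x-\Gamma)$.
Put $r_c=R_c(S_c)/|S_c|$ and $\pi_c(T)=r_c|T|-R_c(T)$.
Lemmas~\ref{lem:pool} and~\ref{lem:typical} give $R_c(S_c)=\tO(L^{3/4})$ and thus $r_c=\tO(L^{1/4})$.
Together with~\eqref{eq:centre} they also give
\[
\pi_c(T)=\Gamma|S_c|\big(t-G(t)\big)+O(\Xi)\|T\|,
\]
where $t$ and $\|T\|$ refer to $S_c$.
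Since $G$ is strictly convex with $G(0)=0$ and $G(1)=1$, we have $|S_c|(t-G(t))=\Omega(\|T\|)$.
As $\Xi=o(\Gamma)$, it follows that
\begin{equation}\label{eq:cell}
0\leq\pi_c(T)\leq O(\Gamma\kappa')=o(B),\qquad\pi_c(\emptyset)=\pi_c(S_c)=0 .
\end{equation}

Let $\alpha=a_b+\Delta g(\tau_j)$.
Use~\eqref{eq:psi}, and collect $e_x$, $\chi_x-\Delta g(\tau_j)$ and, for $x\in S_c$, the term $r_c$ in a single error $e'_x=\tO(L^{0.265})$.
Then for all $T\subseteq S$,
\begin{equation}\label{eq:Phi}
\Phi(T)=\sum_{x\in T}(\alpha+q_x+e'_x)+\Lambda_b(T)-\sum_c\pi_c(T\cap S_c).
\end{equation}
Order $S$ by decreasing $q_x$, in such a way that the special individuals appear by decreasing $u_x$.
This is possible because for them $q_x$ is a non-decreasing function of $u_x$.
By Lemma~\ref{lem:typical}(iv) and~\eqref{eq:centre},
\[
\sum_{x\in T}q_x-t\sum_{x\in S}q_x\leq-\Delta|S|\big(\hat G(t)-t\hat G(1)\big)+\tO(L^{0.365})\|T\|,
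\]
with equality for initial segments.
Combining this with~\eqref{eq:Phi} and Lemma~\ref{lem:pool}, we obtain
\begin{equation}\label{eq:landscape}
\Phi(T)-t\Phi(S)\leq\Delta|S|h(t)+\tO(L^{0.365})\|T\|-\sum_c\pi_c(T\cap S_c),\qquad h(t)=G(t)-\hat G(t)-t\big(1-\hat G(1)\big),
\end{equation}
again with equality for initial segments.

Lemma~\ref{lem:g} shows that $1-\hat G(1)=\int_{y^*}^\infty(1-F(y))\,\mathrm dy=\Theta(\eps)$.
The function $h$ is convex, vanishes at $0$ and $1$, and has $h(1/2)=-(1-\hat G(1))/2$.
Therefore
\[
-O(\eps)\leq h(t)\leq-\Omega(\eps)\min\{t,1-t\}.
\]
Since $\eps\Delta\sim L^{0.4}$, claim (i) follows from~\eqref{eq:cell} and~\eqref{eq:landscape}.
An initial segment splits at most one cell, and $\eps\Delta|S|=O(L^{0.99})=o(B)$.
This gives (ii).

Finally, $\psi_x+\chi_x=\alpha+q_x+o(\Delta)$ and $\alpha\geq-O(\Delta\log L)$, whence the lower bound in (iii).
By~\eqref{eq:Phi} we have $\Phi(S)/|S|=\alpha+\Erw Q+\Delta+o(\Delta)$.
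Since $q_x\leq\Delta(y^*-\log2)+o(\Delta)$ and $\Erw Q\geq\Delta(y^*-1)$, the upper bound follows from $\log2>0.6$.
\end{proof}

\begin{lemma}\label{lem:search}
Suppose that $\Phi(S)\leq B$.
Then \wop\ over {\bf R4} the search returns $S$ if $\Phi(S)\geq(1+\delta)\kappa$, and returns nothing otherwise.
\end{lemma}
\begin{proof}
A healthy $x\in V[i]$ joins block $b$ with probability $1/(JN)$.
On $\cH_i$ the estimate~\eqref{eq:norm} applies to each of its coupled edges, with $\beta=O(s\eta)$ and $1-\tau\geq1/s$.
By Lemma~\ref{lem:district} we thus have $\Erw[\eul^{\psi_x+\chi_x}]=(1+o(\delta))k/n$, given that $x$ joins $b$ and given its choices {\bf G1} and {\bf G2}.
Healthy individuals are independent.
So {\bf E1} and Lemma~\ref{lem:mart} show that for every $T\subseteq S$ and $u\geq0$,
\begin{equation}\label{eq:kraft}
\Erw\sum_{|T'|=u}\eul^{\Phi(T\cup T')}\leq\eul^{\Phi(T)}\frac{W^u}{u!},\qquad W=(1+\delta/2)\kappa,
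\end{equation}
where $T'$ ranges over sets of healthy members of $b$.

{\em The lists.}
By Lemma~\ref{lem:landscape}(i) all $T\subseteq S$ have $\Phi(T)\leq B$.
By~\eqref{eq:kraft} the expected number of subsets of $b$ with score at least $-B$ is at most $\eul^{2B+W}2^{|S|}\leq\eul^{3B}$.
Hence \wop\ no list overflows.
All members of $S$ are admissible by Lemma~\ref{lem:landscape}(iii), because $B/|S|=o(\Delta)$.
If $\Phi(S)\geq0$, then $S$ appears in a list by Lemma~\ref{lem:landscape}(ii).

Put $\Phi^*=\max\{\Phi(S),(1+\delta)\kappa\}$.
It remains to show that \wop\ no set $T\cup T'\neq S$ of admissible individuals, with $T\subseteq S$ and $T'$ healthy, has score at least $\Phi^*$.

{\em Small overlaps.}
If $|T|\leq|S|/2$, then Lemma~\ref{lem:landscape}(i) gives
\[
\Phi(T)-\Phi^*\leq-(1-t)\Phi^*-L^{0.39}|T|\leq-(1+\delta)\kappa-(L^{0.39}-2)|T|.
\]
By~\eqref{eq:kraft} and Markov's inequality, the probability that a set of this kind reaches $\Phi^*$ is at most
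\[
\eul^{W-(1+\delta)\kappa}\sum_{v\geq0}|S|^v\eul^{-(L^{0.39}-2)v}\leq2\eul^{-\delta\kappa/2}.
\]

{\em Large overlaps.}
Suppose that $v=|S\setminus T|<|S|/2$ and $\Phi(T\cup T')\geq\Phi^*$.
By Lemma~\ref{lem:mart} no pool scores $T\cup T'$ higher than $S$.
Hence
\[
-|T'|\Delta/2\geq\sum_{x\in T'}(\psi_x+\chi_x)\geq\sum_{x\in S\setminus T}(\psi_x+\chi_x)\geq-O(v\Delta\log L).
\]
Thus $|T'|=O(v\log L)$, and in particular $v\geq1$.
Lemma~\ref{lem:landscape}(i) gives $\Phi(T)-\Phi^*\leq-L^{0.39}v$.
So by~\eqref{eq:kraft} the probability that such a set exists is at most
\[
\sum_{v\geq1}|S|^vW^{O(v\log L)}\eul^{-L^{0.39}v}=\exp\big(-\Omega(L^{0.39})\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:district}]
W.o.p.\ the conclusions of the preceding lemmas hold for all relevant $j$ and all $b\notin\{b_1,\ldots,b_j\}$ at once.
Number the iterations of {\bf D1}--{\bf D3} from $0$.
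We claim that whenever iteration $j$ starts, all sets returned so far are correct, $A=A_j$, the index $j$ is relevant, and every unsolved block satisfies $\Phi_j(S_b)\leq B$.

For $j=0$ we have $g(0)\leq y_b$.
So~\eqref{eq:total} and Lemma~\ref{lem:demand} give $\Phi_0(S_b)\leq\tO(\Delta\sqrt\kappa)\leq B$.

Assume the claim for $j$.
By Lemma~\ref{lem:search} and~\eqref{eq:total}, step {\bf D2} returns only correct sets, and afterwards all blocks with $y(S_b)\leq g(\tau_j)$ are solved.
These include $b_{j+1}$, since~\eqref{eq:cdf} shows that $\tau_j\geq F(y(S_{b_{j+1}}))$.
If all blocks are solved, we are done.
Otherwise every unsolved block $b$ has $g(\tau_j)<y(S_b)\leq\bar y+1$, and {\bf D3} sets $A=A_{j+1}$.
As $\tau_{j+1}-\tau_j\leq2/N$, Lemma~\ref{lem:g} gives $\tau_{j+1}<1$ and $g(\tau_{j+1})\leq g(\tau_j)+O(L^{-8})$.
Hence $j+1$ is relevant, and~\eqref{eq:total} gives $\Phi_{j+1}(S_b)\leq2\kappa\leq B$ for all unsolved $b$.
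This proves the claim for $j+1$.
In particular the loop stops only when all blocks have been solved correctly.
\end{proof}

\section{Analysis of the clean-up}\label{sec:clean}

The proof of Proposition~\ref{prop:clean} is an expansion argument of the kind used in~\cite{SPIV}.
In this section all tests are coupled tests and all individuals are real.
An edge of an infected individual is {\em private} if its test contains no other infected individual.
Call an infected individual {\em weak} if it has fewer than $3r$ private edges.

\begin{lemma}\label{lem:expand}
W.h.p.\ the following hold.
\begin{enumerate}[(i)]
\item There are at most $k(k/n)^{\log2}n^{o(1)}$ weak individuals.
\item No healthy individual has $r$ or more edges to tests that contain a weak individual.
\item For every set $E$ of at most $\eta k$ individuals, at most $|E|/2$ individuals $x$ have $r$ or more edges to tests that meet $E\setminus\{x\}$.
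\end{enumerate}
\end{lemma}
\begin{proof}
Fix $x\in V_1$ and expose the edges of all other individuals.
If $\cE$ is to occur, then in every $C[j]$ a fraction of at least $1/2-o(1)$ of the tests contains no infected individual other than $x$.
Since $d\sim\lambda$ and $r=o(L)$, the probability that $\cE$ occurs and $x$ is weak is at most
\[
\pr\big[\mathrm{Bin}(d,1/2-o(1))<3r\big]=2^{-\lambda}n^{o(1)}=(k/n)^{\log2}n^{o(1)}.
\]
Markov's inequality gives (i).

Given (i), the weak individuals occupy a fraction $n^{-\Omega(1)}$ of each $C[j]$.
The edges of a healthy individual are independent of these tests.
So it violates (ii) with probability at most $2^{2L}n^{-\Omega(r)}=o(1/n)$.

Suppose that (iii) fails for a set $E$ of size $v\geq1$.
Adding $\lceil v/2\rceil$ of the offending individuals to $E$ gives a set of at most $2v$ individuals.
At least $vr/2$ of their edges share a test with another one of their edges.
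Expose their at most $4vL$ edges one by one.
Then at least $vr/4$ edges hit a test that was hit before.
Each does so with conditional probability at most $4vL/(sM_1)=O(\eta\ell/s)\leq1/L$.
Because $r\log L=\omega(L)$, the probability that (iii) fails is at most
\[
\sum_{v\geq1}n^{2v}\,2^{4vL}\,L^{-vr/4}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clean}]
Let $E$ be the set of misclassified individuals that are not weak before an update, and let $E'$ be this set after the update.
By Proposition~\ref{prop:sweep}, \whp\ $|E|\leq\eta k$ initially.
We claim that every $x\in E'$ has at least $r$ edges to tests that meet $E\setminus\{x\}$.

If $x$ is infected, then it has at least $3r$ private edges.
As $x$ was rejected, more than $r$ of them lead to tests with a member of $\hat V\setminus\{x\}$.
Such a member is healthy and therefore lies in $E$.

If $x$ is healthy, then at least $2r$ of its edges lead to positive tests without a member of $\hat V\setminus\{x\}$.
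Each of these tests contains an infected individual outside $\hat V$.
By Lemma~\ref{lem:expand}(ii), for at least $r$ of the edges this individual is not weak and therefore lies in $E$.

Now Lemma~\ref{lem:expand}(iii) gives $|E'|\leq|E|/2$.
So after $\lceil2L\rceil$ updates only weak individuals can be misclassified.
They are infected, and Lemma~\ref{lem:expand}(i) bounds their number.
\end{proof}

\appendix

\section{Notation}

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
{\bf Symbol}&{\bf Size}&{\bf Meaning}\\\hline
$\delta$&$L^{-0.025}$&order of the redundancy\\
$\ell$, $s$&$L^4$, $L^2$&number of compartments, width of the coupling\\
$N$&$L^{10}$&blocks per district\\
$\kappa$, $\kappa'$&$L^{0.59}$, $\sqrt L/\log^6L$&expected number of infected individuals per block, per cell\\
$\Delta$, $\Gamma$&$L^{0.53}$, $\sqrt L\log^4L$&degree in the district and block pools, in the cell pools\\
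$\Xi$&$\sqrt L\log^3L$&bound on the fluctuation of an individual's evidence\\
$\phi$&$\Theta(\Xi/\Delta)$&fraction of special individuals\\
$\eps$&$L^{-0.13}$&truncation of $g$, which creates the dip in the score\\
$B$&$L/\log L$&depth of the dip that the search can cross\\
$\eta$&$L^{-40}$&error rate of the sweep\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:g}}
Let $z=2^{\tau-1}\in[1/2,1)$, so that $1-z=\Theta(1-\tau)$.
Then
\[
g(\tau)=-\frac{\log(1-z)}{2z}=\frac12\sum_{j\geq0}\frac{z^j}{j+1}.
\]
The first expression gives $g(0)=\log2$ and $g(\tau)=\frac12\log\frac1{1-\tau}+O(1)$.
Differentiating the series gives $g'=\Theta((1-\tau)^{-1})$ and $g''=\Theta((1-\tau)^{-2})$.
Hence $1-F(y)=\Theta(\eul^{-2y})$ and $f=1/g'(F)=\Theta(1-F)$, and $|f'|/f=g''(F)/g'(F)^2=O(1)$.
Finally,
\[
G(1)=\frac1{2\log2}\int_{1/2}^1\frac{-\log(1-z)}{z^2}\,\mathrm dz=\frac1{2\log2}\left[\frac{(1-z)\log(1-z)}z+\log z\right]_{1/2}^1=1 .
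\]

\subsection{Proof of Lemma~\ref{lem:pool}}
Let $\rho=(D^{-1/2}+\mu^{-1/2})\log L$.
We have $\Erw c(T)=M(1-(1-1/M)^{D|T|})$ and $D|S|/M=(1+O(\mu^{-1/2}\log L))\log2$.
By the bounded differences inequality, \wop\ $P=c(S)=M/2+O(M\mu^{-1/2}\log L)$.
Hence Stirling's formula yields
\[
\Lambda(S)=\log\binom MP=M\log2-O\Big(\frac{(P-M/2)^2}M+\log M\Big)=D\mu+O(D\log^2L).
\]
In particular $\Lambda(S)=(1+O(\rho))D|S|$.

For $T\neq\emptyset$ the variable $c(T)$ deviates from its mean by more than $|T|\sqrt D\log L$ with probability at most $2\exp(-2|T|\log^2L)$.
There are at most $(2L)^{j}$ sets $T$ of size $j$.
Thus \wop\ for all $T\subseteq S$,
\begin{equation}\label{eq:cover}
c(T)=(1+O(\rho))M(1-2^{-t}).
\end{equation}
Next let $v=|S\setminus T|\geq1$.
Given the edges of $T$, the variable $P-c(T)$ has mean $(M-c(T))(1-(1-1/M)^{Dv})$.
It deviates from this mean by more than $v\sqrt D\log L$ with probability at most $2\exp(-2v\log^2L)$.
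A union bound over the sets $S\setminus T$ and~\eqref{eq:cover} show that \wop\ for all $T\subseteq S$,
\begin{equation}\label{eq:rest}
P-c(T)=(1+O(\rho))M(2^{-t}-1/2).
\end{equation}

Suppose that $t\leq1/2$.
The summands of $\Lambda(T)$ are bounded and Lipschitz in $(i/M,P/M)$ on the range given by~\eqref{eq:cover}.
Therefore, substituting $x=1-2^{-\tau}$,
\[
\Lambda(T)=M\int_0^{1-2^{-t}}\log\frac{1-x}{1/2-x}\,\mathrm dx+O(\rho D|T|)=D|S|G(t)+O(\rho D|T|).
\]
Subtracting $t\Lambda(S)=D|S|t+O(\rho D|T|)$ gives the claim.

Suppose that $1/2<t<1$. Then
\[
\Lambda(S)-\Lambda(T)=\sum_{i=1}^{P-c(T)}\log\Big(1+\frac{M-P}i\Big)=\int_0^{P-c(T)}\log\Big(1+\frac{M-P}x\Big)\mathrm dx+O(\log M).
\]
As a function of the pair $(M-P,P-c(T))$, the integral increases in both arguments and is homogeneous of degree one.
So by~\eqref{eq:rest} and the substitution $x=2^{-\tau}-1/2$ it equals
\[
(1+O(\rho))M\int_0^{2^{-t}-1/2}\log\Big(1+\frac1{2x}\Big)\mathrm dx=(1+O(\rho))D|S|\big(1-G(t)\big).
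\]
Lemma~\ref{lem:g} gives $|S|(1-G(t))=O(v\log L)$.
Since $(1-t)\Lambda(S)=D|S|(1-t)+O(\rho Dv)$, we conclude that
\[
\Lambda(T)-t\Lambda(S)=D|S|\big(G(t)-t\big)+O(\rho Dv\log L),
\]
as claimed.

\end{document}
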